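# A short proof that popular maximum-weight common independent sets exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csáji, Király, Takazawa and Yokoi proved that two ordered matroids always have a maximum-weight common independent set that is popular among all such sets, and that one can be found in polynomial time. We give a short proof. An auction divides each element's weight between the two sides, and one summation then proves both optimality and popularity. The proof uses no auxiliary matroids, critical sets or alternating paths. We also give a short proof of their theorems for one-sided preferences, including the popular common base theorem that they use as a black box.

## 1. Introduction

### The theorem

Let $M_1,M_2$ be matroids on a set $S$ of size $m$, given by independence oracles. Let $\succ_1,\succ_2$ be strict total orders on $S$. We write $x^+=\max(x,0)$, and $[P]$ is $1$ if $P$ holds and $0$ otherwise.

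Let $I,J$ be common independent sets. A *pairing on side $i$* for $(I,J)$ is a matching $N$ between $I\setminus J$ and $J\setminus I$ such that:

- **(P1)** $I-u+v$ is independent in $M_i$ for each $uv\in N$, where $u\in I$ and $v\in J$;
- **(P2)** $I+v$ is independent in $M_i$ for each unpaired $v\in J\setminus I$.

Its vote is
$$V_i(N)=|\{uv\in N:u\succ_i v\}|-|\{uv\in N:v\succ_i u\}|+|I|-|J|.$$

Each $M_i$ is given as a direct sum, with one summand per agent. A pairing is *feasible* if every pair lies in one summand, and every summand $T$ contains $\min(|T\cap(I\setminus J)|,|T\cap(J\setminus I)|)$ pairs. Feasible pairings always exist [9]; the appendix gives a short proof. Let $\mathrm{vote}_i(I,J)$ be the minimum of $V_i(N)$ over the feasible pairings.

Given $w:S\to\mathbb R$, a common independent set is *optimal* if it has maximum weight. An optimal set $I$ is *popular* if $\mathrm{vote}_1(I,J)+\mathrm{vote}_2(I,J)\ge0$ for every optimal $J$.

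**Theorem 1** (Csáji, Király, Takazawa and Yokoi [4, Theorem 3]). *For every $w:S\to\mathbb R$, a popular optimal set exists and can be found in polynomial time.*

### Previous work

Kamiyama [9] proved the case $w=0$ using Fleiner's matroid kernels [6]. Csáji, Király and Yokoi [5] showed how to find a largest popular set in that case. For bipartite matchings, Kavitha treated popularity among maximum matchings [10], critical matchings [11] and maximum-weight matchings [13].

The only proof of Theorem 1 that I know is that of [4]. All comparisons here are with its arXiv version. That proof has six steps:

1. Use a dual solution supported on two chains to reduce to a problem about "critical" sets.
2. Replace each matroid by a direct sum of minors.
3. Add parallel copies at many levels and compute a kernel.
4. Prove criticality by an alternating-path argument.
5. Transfer pairings from the original matroids to the modified ones.
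6. Prove popularity by tracking levels along alternating paths and cycles, with a case analysis of the endpoints.

Later work on fractional matchings in general graphs [3] also goes through critical solutions.

### What is new

We derive Theorem 1 from an inequality that compares one set with *all* common independent sets, optimal or not.

**Theorem 2.** *For every $W:S\to\mathbb Z$ there is a common independent set $I$ such that, for every common independent set $J$ and all pairings $N_1,N_2$ for $(I,J)$ on sides 1 and 2,*
$$V_1(N_1)+V_2(N_2)\ \ge\ 2\bigl(W(J)-W(I)\bigr)+2\bigl(|I|-|J|\bigr)^+. \tag{1}$$
*It can be found with at most $1+\sum_{e\in S}(W(e)+1)^+$ runs of the greedy algorithm and as many circuit searches.*

Votes are bounded. So when $W$ is essentially a large multiple of $w$, inequality (1) first forces $I$ to be optimal and then shows that it is popular.

Theorem 2 is proved from the basic properties of matroid span. The deduction of Theorem 1 uses Frank's weight-splitting theorem, but only to make the weights small. It also shows that $I$ strictly defeats every larger optimal set, which is not stated in [4].

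Section 4 proves the other two algorithmic theorems of [4], which concern one-sided preferences. The hardness results of [4] are not considered.

**Credit.** The auction below is a matroid form of the salary-adjustment process of Crawford–Knoer [2] and Kelso–Crawford [16]. It can also be viewed as Fleiner's algorithm [6] applied to all integer divisions of the weights. Similar auctions are used for matroid intersection without preferences [1, 8]. The shares play the role of Kavitha's levels and dual certificates [10, 12]. The contribution here is inequality (1), its proof by summation, and its use in place of the six steps above.

## 2. Proof of Theorem 2

### The auction

An *offer* is a pair $(t,v)\in\mathbb Z\times S$. Side $i$ ranks offers by $t$, breaking ties by $\succ_i$. Thus
$$(s,u)>_i(t,v)\quad\Longleftrightarrow\quad s+[u\succ_i v]\ \ge\ t+1. \tag{2}$$

We maintain integer *shares* $p_1,p_2$ with $p_1+p_2=W$. Start with $p_1=W$ and $p_2=0$, and repeat:

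1. Scan the elements $v$ with $p_1(v)\ge0$ in decreasing $>_1$-order of $(p_1(v),v)$. Let $X$ be the independent set of $M_1$ chosen greedily.
2. If $X$ is independent in $M_2$, stop and output $I=X$.
3. Otherwise take a circuit $C\subseteq X$ of $M_2$. Let $e\in C$ have the $>_2$-least offer $(p_2(e),e)$. Decrease $p_1(e)$ by 1 and increase $p_2(e)$ by 1.

Step 3 decreases a nonnegative share $p_1(e)$, so it occurs at most $\sum_e(W(e)+1)^+$ times. The output $I$ is a common independent set, and both shares are nonnegative on $I$.

Call an offer $(t,v)$ *dominated on side $i$* if $t<0$, or if $v$ is spanned in $M_i$ by
$$X_i(t,v)=\{u\in X:(p_i(u),u)>_i(t,v)\}.$$
Put $t_1(v)=p_1(v)$ and $t_2(v)=p_2(v)-1$.

**Claim.** *At termination, $(t_i(v),v)$ is dominated on side $i$ for every $v\notin I$ and $i=1,2$.*

*Proof.* For $i=1$ this is the greedy rule. For $i=2$ we show that it holds for all $v\in S$ in every round. Initially $t_2(v)=-1$.

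Consider an execution of step 3. The greedy algorithm takes a scanned element exactly when the elements scanned before it do not span it. For an element other than $e$, that set of predecessors can only shrink. Hence the new greedy set contains $X-e$, with unchanged shares.

It follows that, for a fixed offer $(t,v)$, the set $X_2(t,v)$ can lose only $e$. If it contained $e$, then by the choice of $e$ it also contained $C-e$, which remains and spans $e$. So an offer dominated on side 2 stays dominated.

The only new offer to check is $(t_2(e),e)$. This is the old $(p_2(e),e)$. The elements of $C-e$ have better offers and span $e$, so it is dominated too. ∎

### The count

Fix $J,N_1,N_2$. For $v\in J\setminus I$ and $i=1,2$ we have
$$t_i(v)+1\ \le\ \begin{cases}p_i(u)+[u\succ_i v]&\text{if }uv\in N_i,\\ 0&\text{if $v$ is unpaired in }N_i.\end{cases} \tag{3}$$
This is clear if $t_i(v)<0$. Otherwise, by the Claim, $X_i(t_i(v),v)\subseteq I$ spans $v$. By (P2), $v$ is paired with some $u$. By (P1), $I-u$ does not span $v$, so $u\in X_i(t_i(v),v)$. Now (2) gives (3).

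Let $a_i=|\{uv\in N_i:u\succ_i v\}|$. Sum (3) over $v$ and $i$. The two left sides for $v$ add up to $W(v)+1$. Each $u\in I\setminus J$ has nonnegative shares and occurs at most once in each $N_i$. Therefore
$$W(J\setminus I)+|J\setminus I|\ \le\ W(I\setminus J)+a_1+a_2. \tag{4}$$
Since $|N_i|\le\min(|I\setminus J|,|J\setminus I|)$, we also have
$$V_i(N_i)=2a_i-|N_i|+|I\setminus J|-|J\setminus I|\ \ge\ 2a_i-|J\setminus I|+(|I|-|J|)^+.$$
Adding this for $i=1,2$ and using (4) gives (1). ∎

## 3. Proof of Theorem 1

We use the following classical result.

**Weight splitting** (Frank [7]; see also [20, Chapter 41]). *Given $w:S\to\mathbb R$, one can compute in strongly polynomial time $w_1,w_2$ with $w_1+w_2=w$ such that some common independent set maximizes $w_i$ over the independent sets of $M_i$, for both $i=1,2$.*

### Making the weights small

Let $\mathcal F_i$ be the family of independent sets of $M_i$ that maximize $w_i$. Since $\mathcal F_1\cap\mathcal F_2$ is nonempty, it is exactly the family of optimal sets.

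By the greedy algorithm, an independent set belongs to $\mathcal F_i$ if and only if it has no element of negative $w_i$-weight and contains a basis of $\{e:w_i(e)\ge t\}$ for every $t>0$. So $\mathcal F_i$ is unchanged if we replace the distinct positive values of $w_i$, in increasing order, by $1,2,\dots$, and replace its negative values by $-1$.

The sum of the two new functions again has $\mathcal F_1\cap\mathcal F_2$ as its family of optimal sets. We may therefore assume that $w$ is integral and $-2\le w\le 2m$.

### Applying the inequality

Apply Theorem 2 with $W(e)=(m+1)w(e)+1$. The auction takes $O(m^3)$ rounds. For every common independent set $J$ and all pairings $N_1,N_2$ for $(I,J)$,
$$2m\ \ge\ V_1(N_1)+V_2(N_2)\ \ge\ 2(m+1)\bigl(w(J)-w(I)\bigr)+2\bigl(|J|-|I|\bigr)^+. \tag{5}$$
The first inequality holds because $V_i(N_i)\le |N_i|+|I|-|J|\le|I|$. The second is (1).

Pairings exist and $w$ is integral, so (5) gives $w(J)\le w(I)$. Thus $I$ is optimal. If $J$ is also optimal, the right side of (5) is nonnegative. Thus $I$ is popular. ∎

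The argument covers all pairings, feasible or not. It therefore gives the stronger "super popularity" noted in [4].

Weight splitting is not needed for existence. The condition that a weight function has the same optimal sets as $w$ is a finite homogeneous system of linear equations and strict inequalities with integer coefficients. It has a real solution, hence an integer one, to which (5) applies.

**Corollary 3.** *A popular optimal set of maximum cardinality can be found in polynomial time.*

*Proof.* Here only, we use the theorem of [5] that $\mathrm{vote}_i(I,J)+\mathrm{vote}_i(J,I)\le0$ for all independent sets $I,J$. Feasible pairings in [5] satisfy one extra condition. Dropping it can only lower both minima, so the inequality holds with our definition.

Let $I$ be the set found above, and let $J$ be optimal with $|J|>|I|$. By (5), $\sum_i\mathrm{vote}_i(I,J)>0$. Hence $\sum_i\mathrm{vote}_i(J,I)<0$, and $J$ is not popular. ∎

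## 4. One-sided preferences

This section is independent of Sections 2 and 3.

Now $S$ is partitioned into $S_1,\dots,S_n$, and $M_1$ allows at most one element from each class. Agent $i$ has a strict partial order on $S_i\cup\{\emptyset\}$ in which $\emptyset$ is worst. Let $\sigma(x,y)$ be $1$ if the agent prefers $x$ to $y$, $-1$ if she prefers $y$ to $x$, and $0$ otherwise. Write $I_i$ for the element of $I\cap S_i$, or $\emptyset$ if there is none, and put
$$\Delta(I,J)=\sum_i\sigma(I_i,J_i).$$

A set function $f$, taken to be $-\infty$ outside its nonempty domain, is *M$^\natural$-concave* if, for all $X,Y$ in the domain and $x\in X\setminus Y$, one of the following holds:

- $f(X)+f(Y)\le f(X-x)+f(Y+x)$;
- $f(X)+f(Y)\le f(X-x+y)+f(Y+x-y)$ for some $y\in Y\setminus X$.

It is a *valuated matroid* if the second alternative always holds.

Let $f$ be an M$^\natural$-concave function on the independent sets of $M_2$, given by a value oracle. A common independent set is now *optimal* if it maximizes $f$. An optimal $I$ is *popular* if $\Delta(I,J)\ge0$ for all optimal $J$. Linear weights are a special case.

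**Theorem 4** ([4, Theorems 1 and 2]). *In polynomial time one can find a popular optimal set or determine that none exists.*

The proof in [4] reduces this to the popular common base problem and cites the algorithm of Kavitha, Makino, Schlotter and Yokoi [15]. Our reduction is theirs in substance, with the dummy elements added first. We then solve the reduced problem directly. The certificates are those of [15], written as prices, and the idea of raising prices comes from [14, 15]. The simplification is to raise one price at a time, which permits the short proof of Lemma 6.

We use three standard facts, none of which concerns preferences.

- **(F1)** The restriction of an M$^\natural$-concave function to the sets of one cardinality is a valuated matroid, provided its domain is nonempty ([19]; see [18, Remark 3.3]).
- **(F2)** Given valuated matroids $g_1,g_2$ and a set in both domains, one can compute in polynomial time a maximizer of $g_1+g_2$ and a linear function $\pi$ with
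$$\arg\max(g_1+g_2)=\arg\max(g_1+\pi)\cap\arg\max(g_2-\pi).$$
If $g_1,g_2$ are integer-valued, $\pi$ can be chosen integral [17].
- **(F3)** If $A,B$ are bases of a matroid and $e\in B\setminus A$, then $B-e+a$ and $A-a+e$ are both bases for some $a\in A\setminus B$ [20, Theorem 39.12].

### Removing the utility function

Add to each class $S_i$ an element $d_i$ representing $\emptyset$. A *transversal* is a set with exactly one element from each class. The function $B\mapsto f(B\cap S)$ is M$^\natural$-concave, since the first alternative holds for $x=d_i$. By (F1), its restriction $g$ to $n$-element sets is a valuated matroid. Common independent sets correspond to transversals in the domain of $g$, and $\{d_1,\dots,d_n\}$ is one such transversal.

Apply (F2) with $g_1=0$ on the transversals and $g_2=g$. Let $T_i$ be the set of elements of $S_i+d_i$ with largest $\pi$-value, and let $T=\bigcup_iT_i$. By the exchange inequality, the maximizers of $g-\pi$ contained in $T$ are the bases of a matroid $M$ on $T$. The optimal sets correspond exactly to the bases of $M$ that are transversals. We call these *assignments*.

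We know one base $B$ of $M$, and we can recognize bases by their value. This gives an independence test for a set $X$: insert the elements of $X\setminus B$ one at a time, each in exchange for an element outside $X$. This succeeds exactly when $X$ is independent.

It remains to find an assignment that is popular among assignments, or to show that there is none.

### Certificates

For prices $p\in\mathbb Z^T$, a *$p$-base* is a base of $M$ of minimum total price. An element $e\in T_i$ is *$p$-admissible* if
$$p(e)-p(x)\ge\sigma(x,e)\qquad\text{for all }x\in T_i. \tag{6}$$
We say that $p$ *certifies* an assignment $A$ if $A$ is a $p$-base and all its elements are $p$-admissible.

**Lemma 5.** *A certified assignment is popular. Every popular assignment has a certificate with values in $\{0,\dots,|T|-1\}$.*

*Proof.* If $p$ certifies $A$, then $\Delta(B,A)\le p(A)-p(B)\le0$ for every assignment $B$.

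Conversely, a popular $A$ maximizes over assignments the linear function given by $c(x)=\sigma(x,A_i)$ for $x\in T_i$. Apply (F2) with $g_1=c$ on the transversals and $g_2=0$ on the bases of $M$. We obtain an integral $p$ such that $A$ is a $p$-base and each $A_i$ maximizes $c+p$ on $T_i$. The latter condition is (6).

Now replace the distinct values of $p$, in increasing order, by $0,1,2,\dots$. The $p$-bases depend only on the order of the prices, so they are unchanged. Differences of prices keep their signs and do not grow in absolute value. Since $\sigma\in\{-1,0,1\}$, condition (6) is preserved. ∎

### The algorithm

A *$p$-pair* $(X,B)$ consists of a $p$-base $B$ and a set $X\subseteq B$ of $p$-admissible elements, at most one from each class. It is *maximum* if $|X|$ is as large as possible.

A maximum pair can be found by unweighted matroid intersection. Indeed, the $p$-bases are the bases of a matroid, and the greedy algorithm, with ties broken in favour of $X$, tests whether $X$ lies in one of them.

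Start with $p=0$ and repeat:

1. Find a maximum $p$-pair $(X,B)$. If $X=B$, output it and stop.
2. Increase $p(e)$ by 1 for one $e\in B\setminus X$. If now $p(e)=|T|$, report that no popular assignment exists and stop.

There are at most $|T|^2$ rounds. Any output is a certified assignment, and hence popular.

**Lemma 6.** *Suppose $q$ certifies an assignment $A$ and $p\le q$. If $(X,B)$ is a maximum $p$-pair and $e\in B\setminus X$, then $p(e)<q(e)$.*

*Proof.* Take a counterexample $(X,B,e)$, so that $p(e)=q(e)$, with $|X\cap A|$ as large as possible.

We may assume $e\in A$. Otherwise choose $a$ as in (F3). Since $B$ is a $p$-base and $A$ is a $q$-base,
$$p(e)\le p(a)\le q(a)\le q(e)=p(e).$$
Equality holds throughout, so we can use the counterexample $(X,B-e+a,a)$ instead.

Let $e=A_i$. Since $e$ is $q$-admissible, $p(e)=q(e)$ and $p\le q$, it is also $p$-admissible. The pair is maximum, so $X$ already contains some $x\in T_i$. As $x$ is $p$-admissible and $e$ is $q$-admissible,
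$$p(x)-p(e)\ \ge\ \sigma(e,x)\ =\ -\sigma(x,e)\ \ge\ q(x)-q(e).$$
Hence $p(x)=q(x)$. Then $(X-x+e,B,x)$ is a counterexample whose first set has larger intersection with $A$, a contradiction. ∎

If a popular assignment exists, take its certificate $q$ from Lemma 5. By Lemma 6, the algorithm maintains $p\le q\le|T|-1$. It therefore never stops in step 2, and must output a popular assignment. This proves Theorem 4. ∎

## Appendix: feasible pairings exist

This fact is due to Kamiyama [9]. It suffices to treat one summand.

Extend $I$ by elements of $J$ to an independent set $I'$ of size $\max(|I|,|J|)$. Join $v\in J\setminus I'$ to $u\in I\setminus J$ when $I'-u+v$ is independent. Let $Y\subseteq J\setminus I'$ have neighbourhood $\Gamma$.

If some $v\in Y$ is not spanned by $I'$, then $\Gamma=I\setminus J$, so $|\Gamma|\ge|J\setminus I'|\ge|Y|$. Otherwise, fundamental circuits show that $\Gamma\cup(I'\cap J)$ spans the independent set $Y\cup(I'\cap J)$. Again $|\Gamma|\ge|Y|$.

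By Hall's theorem, some matching covers $J\setminus I'$. It has $\min(|I\setminus J|,|J\setminus I|)$ pairs. It satisfies (P1) because $I\subseteq I'$, and (P2) because the unpaired elements of $J\setminus I$ lie in $I'$. ∎
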